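\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Asymptotic expansions of Jacobi partial theta functions by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bringmann, Folsom, and Milas on the asymptotic expansion of Jacobi partial theta functions for an arbitrary complex elliptic variable. One estimate for the finite differences of a Gaussian, together with Poisson summation, gives the expansion outside a discrete set. At the remaining points it follows by averaging over a circle. The proof also yields an error bound which is uniform in the elliptic variable.
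\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Jacobi \emph{partial theta functions}
\[
F_{d,\ell}(z;\tau):=\sum_{n\geq0}\zeta^{\ell n+d}q^{(\ell n+d)^2}
\qquad(d\in\R,\ \ell\in\N),
\]
where $z\in\C$, $\im(\tau)>0$, $\zeta^x:=e^{2\pi ixz}$, and $q^x:=e^{2\pi ix\tau}$. Their behavior as $\tau\to0$ enters the study of ranks of unimodal sequences \cite{BK} and of quantum dimensions for the singlet vertex algebras \cite{CM,CMW}.

Two methods have been used to study this behavior. The first is Euler--Maclaurin summation \cite{BJM,Za}, by which Bringmann and Kim \cite[Theorem 4.1]{BK} treated $|z|<\frac1{4\ell}$ and rational $d>0$. The second uses integral representations. For non-real $z$, Creutzig and Milas \cite{CM} wrote partial theta functions in terms of a Mordell-type integral and a theta function, and Creutzig, Milas, and Wood \cite{CMW} derived asymptotics from such formulas. Han, Li, Sauzin, and Sun \cite{HLSS} obtained full expansions for series with periodic coefficients by deforming the contour of a Laplace integral.

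The expansion for every $z\in\C$ is due to Bringmann, Folsom, and Milas. To state it, write $\ell z=j+z_0$ with $j\in\Z$ and $z_0=x_0+iy_0$, where $-\frac12<x_0\leq\frac12$ and $y_0\in\R$. Let $\mathcal D_z:=\frac1{2\pi i}\frac{\partial}{\partial z}$, and let $B_k(x)$ be the $k$th Bernoulli polynomial. We fix $d$, $\ell$, and $N\in\N_0$ throughout. Suppressing the dependence on $t>0$, we put $F(z):=F_{d,\ell}(z;it)$ and
\[
P(z):=\sum_{a=0}^N\mathcal D_z^{2a}\left(\frac{\zeta^d}{1-\zeta^\ell}\right)\frac{(-2\pi t)^a}{a!},
\qquad
T_n:=\left(2\ell^2t\right)^{-\frac12}e^{\frac{2\pi i(j-n)d}{\ell}-\frac{\pi(z_0+n)^2}{2\ell^2t}}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{BFM}, stated there for rational $d$}]\label{main}
For fixed $z\in\C$, the following expansions hold as $t\to0^+$.
\begin{itemize}[leftmargin=*,align=left]
\item[\rm(i)] If $\im(z)>0$, or $z\in\R\setminus\frac1\ell\Z$, or $(\im(z)<0$ and $|x_0|>|y_0|)$, then
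\[
F(z)=P(z)+O\left(t^{N+1}\right).
\]
\item[\rm(ii)] If $\im(z)<0$ and $|x_0|\leq|y_0|$, then
\[
F(z)=\sum_{\substack{n\in\Z\\|n+x_0|\leq|y_0|}}T_n+P(z)+O\left(t^{N+1}\right).
\]
\item[\rm(iii)] If $z\in\frac1\ell\Z$, then
\[
F(z)=\frac12\left(2\ell^2t\right)^{-\frac12}\zeta^d
-\zeta^d\sum_{a=0}^N\frac{B_{2a+1}\left(\frac d\ell\right)}{2a+1}\frac{\left(-2\pi\ell^2t\right)^a}{a!}
+O\left(t^{N+1}\right).
\]
\end{itemize}
\end{theorem}

The main terms can be read off directly (compare \cite[Corollary 1.2]{BFM}).

\begin{corollary}\label{leading}
As $t\to0^+$, we have $F(z)\sim\zeta^d/(1-\zeta^\ell)$ in case {\rm(i)} and $F(z)\sim\frac12(2\ell^2t)^{-\frac12}\zeta^d$ in case {\rm(iii)}. In case {\rm(ii)}, we have $F(z)\sim T_0$ if $x_0\neq\frac12$, and $F(z)=T_0+T_{-1}+o(|T_0|)$ if $x_0=\frac12$.
\end{corollary}

Most of the work in the original proof of Theorem \ref{main} goes into real $z$. There the theorem of Bringmann and Kim is extended to $d\leq0$ and rewritten using the error function. It is then transported to a neighborhood of each rational point by dissecting the series, and a covering argument finishes the proof. The real axis also needs separate care in the integral approach, because the path of integration then meets the poles of the integrand.

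We instead deduce all three parts of Theorem \ref{main} from one inequality. Let
\[
\Theta(z):=\sum_{n\in\Z}\zeta^{\ell n+d}e^{-2\pi t(\ell n+d)^2},
\qquad
\delta(z):=\begin{cases}0&\text{if }\im(z)\geq0,\\1&\text{if }\im(z)<0.\end{cases}
\]

\begin{theorem}\label{uniform}
There is a constant $C=C(d,\ell,N)$ such that, for all $t>0$ and $z\in\C\setminus\frac1\ell\Z$,
\[
\left|F(z)-P(z)-\delta(z)\Theta(z)\right|
\leq C\,|\zeta^d|\left(\frac{\max\left(1,|\zeta^\ell|\right)}{|1-\zeta^\ell|}\right)^{2N+3}t^{N+1}.
\]
\end{theorem}

To prove it, we multiply by $(1-\zeta^\ell)^{2N+3}$ and apply the triangle inequality. Neither Euler--Maclaurin summation nor an integral representation of $F$ is needed, and no contour is deformed. Beyond calculus, the proof of Theorem \ref{main} uses only Poisson summation for a Gaussian, the identity theorem, and the fact that the mean of a Laurent series over a circle is its constant term.

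\begin{remarks}\leavevmode
\begin{itemize}[leftmargin=*,align=left]
\item[(i)] Multiplying a power series in $x$ by a power of $1-x$ is the classical device behind Abel's partial summation and Euler's transformation (see \cite{Kn}). The scaling argument in Lemma \ref{differences} is the one which bounds the Euler--Maclaurin remainder in \cite{Za}. As in \cite{BFM}, the terms $T_n$ come from the transformation law of $\Theta$, and the coefficients in (iii) are identified through the Bernoulli generating function. We have not found Theorem \ref{uniform}, or the averaging argument of Section \ref{sec_poles}, in the literature.
\item[(ii)] Theorem \ref{uniform} allows $z$ to vary with $t$. For example, if $z$ is real and has distance $\rho>0$ from $\frac1\ell\Z$, then $F(z)-P(z)=O(t^{N+1}\rho^{-2N-3})$ uniformly in $z$ and $t$.
\end{itemize}
\end{remarks}

Section \ref{sec_aux} contains the two facts about Gaussians that we need. In Section \ref{sec_generic} we prove Theorem \ref{uniform} and parts (i) and (ii) of Theorem \ref{main}, and in Section \ref{sec_poles} we prove part (iii). Section \ref{sec_behavior} treats Corollary \ref{leading} and false theta functions.

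\section{Auxiliary functions}\label{sec_aux}

\subsection{Finite differences of Gaussians}
Let $K:=2N+3$ and $\nabla f(x):=f(x)-f(x-1)$. Define
\[
g(x):=e^{-2\pi t(\ell x+d)^2},
\qquad
p(x):=\sum_{a=0}^N(\ell x+d)^{2a}\frac{(-2\pi t)^a}{a!},
\]
so that $p$ is the $N$th Taylor polynomial of $g$ with respect to $t$. For $n\in\Z$, set $r(n):=g(n)-p(n)$ if $n\geq0$, and $r(n):=0$ if $n<0$.

\begin{lemma}\label{differences}
We have $\nabla^Kr(n)=\nabla^Kg(n)$ for $n\geq K$. Moreover, there is a constant $C=C(d,\ell,N)$ such that, for all $t>0$,
\[
\sum_{n\in\Z}\left|\nabla^Kg(n)\right|+\sum_{n\in\Z}\left|\nabla^Kr(n)\right|\leq Ct^{N+1}.
\]
\end{lemma}

\begin{proof}
The value $\nabla^Kr(n)$ involves only $r(n-K),\dots,r(n)$, and $\nabla^Kp=0$ because $p$ has degree $2N<K$ in $x$. This gives the first claim.

For a Schwartz function $f$ we have $|\nabla f(x)|\leq\int_{x-1}^x|f'(u)|\,du$. Summing over $x\in\Z$ gives $\sum_n|\nabla f(n)|\leq\|f'\|_1$, and integrating over $x\in\R$ gives $\|\nabla f\|_1\leq\|f'\|_1$, where $\|\cdot\|_1$ is the norm of $L^1(\R)$. Since $g(x)=\varphi(\sqrt t\,(\ell x+d))$ with $\varphi(x):=e^{-2\pi x^2}$, we obtain
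\[
\sum_{n\in\Z}\left|\nabla^Kg(n)\right|
\leq\big\|\nabla^{K-1}g'\big\|_1\leq\dots\leq\big\|g^{(K)}\big\|_1
=\big(\ell\sqrt t\,\big)^{K-1}\big\|\varphi^{(K)}\big\|_1.
\]
The right-hand side is a constant times $t^{N+1}$. By the first claim, it also bounds the part of the second sum with $n\geq K$. The terms of that sum with $n<0$ vanish. The remaining $K$ terms involve only $r(0),\dots,r(K-1)$, and $|r(n)|\leq(2\pi t(\ell n+d)^2)^{N+1}$ by Taylor's theorem.
\end{proof}

\subsection{The Jacobi theta function}
Poisson's formula states that $\sum_{n\in\Z}f(n)=\sum_{m\in\Z}\int_\R f(x)e^{-2\pi imx}\,dx$ for every Schwartz function $f$. We apply it to $f(x)=g(x)\zeta^{\ell x+d}$, substitute $u=\ell x+d$, and use the Gaussian integral
\[
\int_\R e^{-2\pi tu^2+2\pi iuw}\,du=(2t)^{-\frac12}e^{-\frac{\pi w^2}{2t}}\qquad(w\in\C).
\]
The result is the classical transformation law
\begin{equation}\label{poisson}
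\Theta(z)=\left(2\ell^2t\right)^{-\frac12}\sum_{m\in\Z}e^{\frac{2\pi imd}{\ell}-\frac{\pi(\ell z-m)^2}{2\ell^2t}}
=\sum_{n\in\Z}T_n,
\end{equation}
where $m=j-n$ in the last step.

\section{Asymptotic expansions of $F_{d,\ell}$ if $z\notin\frac1\ell\Z$}\label{sec_generic}

In this section we use that multiplying an absolutely convergent series $\sum_{n\in\Z}c(n)\zeta^{\ell n+d}$ by $1-\zeta^\ell$ replaces $c$ by $\nabla c$.

\begin{proof}[Proof of Theorem \ref{uniform}]
For $\im(z)>0$, differentiating the geometric series gives $P(z)=\sum_{n\geq0}p(n)\zeta^{\ell n+d}$. Hence $F(z)-P(z)=\sum_{n\in\Z}r(n)\zeta^{\ell n+d}$, and so
\begin{equation}\label{upper}
\left(1-\zeta^\ell\right)^K\left(F(z)-P(z)\right)=\zeta^d\sum_{n\geq0}\nabla^Kr(n)\,\zeta^{\ell n}.
\end{equation}
For $n\geq K$ the coefficients on the right equal $\nabla^Kg(n)$, so they decay faster than any exponential. Thus the right-hand side is entire, as is $F$. By the identity theorem, \eqref{upper} holds on all of $\C\setminus\frac1\ell\Z$.

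Now subtract $(1-\zeta^\ell)^K\Theta(z)=\zeta^d\sum_{n\in\Z}\nabla^Kg(n)\zeta^{\ell n}$. The terms with $n\geq K$ cancel, leaving
\begin{equation}\label{lower}
\left(1-\zeta^\ell\right)^K\left(F(z)-P(z)-\Theta(z)\right)
=\zeta^d\sum_{n<K}\left(\nabla^Kr(n)-\nabla^Kg(n)\right)\zeta^{\ell n}.
\end{equation}
If $\im(z)\geq0$, then $|\zeta^{\ell n}|\leq1$ in every term of \eqref{upper}. If $\im(z)<0$, then $|\zeta^{\ell n}|\leq|\zeta^\ell|^K$ in every term of \eqref{lower}. In both cases, Lemma \ref{differences} gives the claimed bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(i)} and {\rm(ii)}]
For $\im(z)\geq0$ the claim is contained in Theorem \ref{uniform}. For $\im(z)<0$, Theorem \ref{uniform} and \eqref{poisson} give $F(z)=\sum_{n\in\Z}T_n+P(z)+O(t^{N+1})$, where
\begin{equation}\label{size}
|T_n|=\left(2\ell^2t\right)^{-\frac12}e^{-\frac{\pi}{2\ell^2t}\left((n+x_0)^2-y_0^2\right)}.
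\end{equation}
Since $z$ is fixed, there is a $c>0$ such that $(n+x_0)^2-y_0^2\geq c(1+n^2)$ for all integers $n$ with $|n+x_0|>|y_0|$. The sum over these $n$ is therefore exponentially small as $t\to0^+$, which proves (ii). If $|x_0|>|y_0|$, then every $n$ is of this kind, because $|n+x_0|\geq|x_0|$. This proves the remaining case of (i).
\end{proof}

\section{Asymptotic expansions of $F_{d,\ell}$ if $z\in\frac1\ell\Z$}\label{sec_poles}

As $F$ is entire, we can recover its values at the poles of $P$ from its values nearby.

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
For $z\in\frac1\ell\Z$ we have $F(z)=\zeta^dF(0)$, so it suffices to expand $F(0)$. Write $\langle f\rangle$ for the mean of $f$ over the circle $|z|=\frac1{4\ell}$. On this circle, every integer $m\neq0$ satisfies
\[
\re\left((\ell z-m)^2\right)\geq\left(|m|-\tfrac14\right)^2-\tfrac1{16}\geq\tfrac12m^2.
\]
So, up to a uniformly exponentially small error, $\Theta(z)$ equals the term $m=0$ of \eqref{poisson}, namely $E(z):=(2\ell^2t)^{-\frac12}e^{-\frac{\pi z^2}{2t}}$. The bound in Theorem \ref{uniform} is also uniform on the circle. Hence the mean value property gives
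\begin{equation}\label{mean}
F(0)=\langle F\rangle=\langle\delta E\rangle+\langle P\rangle+O\left(t^{N+1}\right).
\end{equation}
The entire function $E$ is even, so the lower semicircle contributes exactly half of its mean:
\[
\langle\delta E\rangle=\tfrac12\langle E\rangle=\tfrac12E(0)=\tfrac12\left(2\ell^2t\right)^{-\frac12}.
\]
Finally, $\langle P\rangle$ is the constant term in the Laurent expansion of $P$ at $0$. By the definition of the Bernoulli polynomials,
\[
\frac{\zeta^d}{1-\zeta^\ell}=-\sum_{k\geq0}B_k\left(\frac d\ell\right)\frac{(2\pi i\ell z)^{k-1}}{k!}
\qquad\left(0<|z|<\frac1\ell\right).
\]
After applying $\mathcal D_z^{2a}$, the constant term comes from $k=2a+1$ and equals $-\ell^{2a}B_{2a+1}(\frac d\ell)/(2a+1)$. Inserting both means into \eqref{mean} gives (iii).
\end{proof}

\section{Asymptotic behavior of partial and false theta functions}\label{sec_behavior}

With Theorem \ref{main} established, it remains to pick out the largest terms.

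\begin{proof}[Proof of Corollary \ref{leading}]
Take $N=0$ in Theorem \ref{main}. Cases (i) and (iii) are immediate. In case (ii), \eqref{size} shows that $|T_0|\to\infty$ and that $T_n=o(|T_0|)$ whenever $|n+x_0|>|x_0|$. This inequality holds for every $n\neq0$, except for $n=-1$ if $x_0=\frac12$.
\end{proof}

\begin{remark}
The false theta functions and the numerators of the regularized atypical singlet characters in \cite{BFM} are differences $F_{d_1,\ell}-F_{d_2,\ell}$, up to finitely many terms. Since the sign of $d$ plays no role above, their expansions follow from Theorem \ref{main} by subtraction.
\end{remark}

\end{document}
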